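\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\re}{\mathrm e}
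\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title{A necessary and sufficient condition for Gaussian limits of random directional nearest-neighbour graphs in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join each point of a Poisson process in a convex body of $\R^d$, $d\ge2$, to its nearest neighbour within a fixed pointed convex cone of directions, and give an edge of length $r$ the weight $r^\alpha$. For every body, every cone and every $\alpha>0$, we find the order of the variance of the total weight, and prove that the total weight is asymptotically normal if and only if the weight of the longest edge is negligible compared with the standard deviation. We also prove that the number of roots, or Pareto-optimal points, has variance of the order of its mean, and is asymptotically normal if and only if that mean diverges. For Bhatt \& Roy's forest in the cube, the non-Gaussian phase found by Penrose \& Wade in the plane disappears in every dimension $d\ge3$. No regularity of the body or the cone is assumed. The main tool is a new Hardy inequality on convex bodies.
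\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The total length of the nearest-neighbour graph on a large random sample is a sum of many small, locally dependent terms, and it satisfies a central limit theorem~\cite{ab,penrose}. If edges may point only in certain directions, then points near the boundary of the domain can have very long edges, and these can destroy the Gaussian limit.

The standard model with such a constraint is the \emph{minimal directed spanning forest} (MDSF) of Bhatt and Roy~\cite{br}. For south-westerly edges in the unit square, Penrose and Wade~\cite{pw06} showed that the sum of the $\alpha$th powers of the edge lengths has a Gaussian limit for $\alpha<1$, and that non-Gaussian boundary terms appear for $\alpha\ge1$. Georgiou, Tawhari and Wade~\cite{gtw} recently treated all cones of angle less than $\pi$ in the square, for $\alpha=1$. They found that the limit is Gaussian exactly when no boundary ray of the cone is parallel to a side, and they asked what happens in general convex domains and in higher dimensions. In dimension $d\ge3$, boundary effects have been analysed in the cube for a coordinate half-space of directions~\cite{pw10}, and for the edges that join the roots to the origin under the coordinatewise order~\cite{blp,bhatta}.

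The roots of the MDSF are the extremal points of the sample for the partial order defined by the cone. Their number has been studied in its own right, as the number of \emph{maxima} or \emph{Pareto-optimal points}. Central limit theorems are known for the coordinatewise order in planar regions~\cite{bhlt,bx}, in the cube~\cite{bdht,bm}, and below smooth hypersurfaces transverse to the order~\cite{lsy}. Each of these works uses an explicit description of the boundary.

In this paper we decide when the limit is Gaussian, for all dimensions, all convex bodies, all pointed convex cones and all exponents. The answer is the classical one for sums of independent variables: the largest term must be negligible. This is so even though, near the boundary, one point can influence a number of edges that grows like a power of the sample size, so that the usual uniform stabilization estimates fail. We replace those estimates by a bound on the operator that averages a function over the regions in which points search for their neighbours.

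\subsection{Minimal directed spanning forest in a convex body}

Fix $d\ge2$, a convex body $K\subset\R^d$ (compact and convex, with non-empty interior), and a closed convex cone $\Gamma\subset\R^d$ that has non-empty interior and is \emph{pointed}, meaning that it contains no line. We write $|\cdot|$ for both volume and Euclidean norm, and $\BB$ for the closed unit ball.

\begin{definition}[Search regions]
For $x\in\inte K$ and $r\in(0,\infty]$, set
\[
A(x,r):=\{y\in K: y-x\in\Gamma,\ |y-x|\le r\},
\]
and let $V(x):=|A(x,\infty)|$ and $\nu(x):=\max\{|y-x|:y\in A(x,\infty)\}$.
\end{definition}

\begin{definition}[Minimal directed spanning forest]
Let $\cX\subset K$ be finite and $x\in\inte K$. If $\cX\setminus\{x\}$ meets $A(x,\infty)$, let $\cD(x,\cX)$ be the distance from $x$ to a nearest point of the intersection. Otherwise call $x$ a \emph{root}, and set $\cD(x,\cX):=0$. The MDSF on $\cX$ joins each non-root $x\in\cX$ to such a nearest point.
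\end{definition}

Let $\cP_\lambda$ be a homogeneous Poisson process of intensity $\lambda$ on $K$. Write $\cR_\lambda$ for the number of its roots, and put
\[
\cL_{\alpha,\lambda}:=\sum_{x\in\cP_\lambda}\cD(x,\cP_\lambda)^\alpha,\qquad
\cM_\lambda:=\max_{x\in\cP_\lambda}\cD(x,\cP_\lambda).
\]

\begin{definition}[Local scale]
Let $\ell_\lambda(x)$ be the largest $r\le\nu(x)$ with $\lambda|A(x,r)|\le1$, and let $\ell^*_\lambda:=\sup_x\ell_\lambda(x)$. The \emph{effective number of edges} is
\[
m_{\alpha,\lambda}:=\lambda\int_K\bigl(\ell_\lambda(x)/\ell^*_\lambda\bigr)^{2\alpha}\ud x .
\]
\end{definition}

\subsection{Main results}

We write $\widehat F:=(F-\Exp F)/\sqrt{\Var F}$, $Z$ for a standard normal variable, and $d_W$ for the Wasserstein distance. The notation $a\asymp b$ means that $a/b$ is bounded above and below by positive constants. These constants, and the constant $C$ below, may depend on $K$, $\Gamma$ and $\alpha$, but not on $\lambda$.

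\begin{theorem}\label{thm:main}
There is $\delta>0$, depending only on $d$, such that the following hold for all $K$, $\Gamma$ and $\alpha>0$, and all sufficiently large $\lambda$.
\begin{enumerate}[(i)]
\item $\displaystyle\Var\cL_{\alpha,\lambda}\asymp\Exp\cL_{2\alpha,\lambda}\asymp\lambda\int_K\ell_\lambda(x)^{2\alpha}\ud x$.
\item $d_W(\widehat\cL_{\alpha,\lambda},Z)\le C\,m_{\alpha,\lambda}^{-\delta}$.
\item For each $b<\infty$ there is $C_b<\infty$, independent of $\lambda$, such that if $m_{\alpha,\lambda}\le b$, then
\[
\Prob(\widehat\cL_{\alpha,\lambda}\ge t)\ge\exp(-C_b\,t\log t),\quad\text{for all }t\ge2 .
\]
\end{enumerate}
Moreover, along any sequence $\lambda\to\infty$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\widehat\cL_{\alpha,\lambda}\to Z$ in distribution.
\item $\cM_\lambda^\alpha/\sqrt{\Var\cL_{\alpha,\lambda}}\to0$ in probability.
\item $m_{\alpha,\lambda}\to\infty$.
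\end{enumerate}
\end{theorem}

Condition (c) is deterministic, so the theorem reduces the question of asymptotic normality to a computation of volumes. We give two consequences.

\begin{corollary}[Phase transition]\label{cor:phase}
For all $K$ and $\Gamma$ there is $\alpha_c\in[d/2,\infty]$ such that $\widehat\cL_{\alpha,\lambda}\to Z$ in distribution as $\lambda\to\infty$ if $0<\alpha<\alpha_c$, and this convergence fails if $\alpha>\alpha_c$.
\end{corollary}

\begin{corollary}[Bhatt and Roy's forest]\label{cor:cube}
Let $K=[0,1]^d$ and $\Gamma=(-\infty,0]^d$. Then, for every $\alpha>0$,
\[
\Var\cL_{\alpha,\lambda}\asymp m_{\alpha,\lambda}\asymp\lambda^{1-2\alpha/d}+(\log\lambda)^{d-2}.
\]
Hence, if $d\ge3$, then $\cL_{\alpha,\lambda}$ is asymptotically normal for every $\alpha>0$. If $d=2$, it is asymptotically normal if and only if $\alpha<1$.
\end{corollary}

The planar case of Corollary~\ref{cor:cube} is due to Penrose and Wade~\cite{pw06}. For $d\ge3$ and $\alpha\ge d/2$, the fluctuations are dominated by long edges near the boundary, and yet they are Gaussian. Our second theorem concerns the roots.

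\begin{theorem}\label{thm:roots}
For all $K$ and $\Gamma$, and all sufficiently large $\lambda$,
\[
\Var\cR_\lambda\asymp\Exp\cR_\lambda\asymp\lambda\,|\{x:\lambda V(x)\le1\}|,
\qquad d_W(\widehat\cR_\lambda,Z)\le C(\Exp\cR_\lambda)^{-\delta}.
\]
Along any sequence $\lambda\to\infty$, $\widehat\cR_\lambda\to Z$ in distribution if and only if $\Exp\cR_\lambda\to\infty$.
\end{theorem}

\subsection{Discussion and open problems}

\paragraph{Non-Gaussian laws.} When $m_{\alpha,\lambda}$ is bounded, Theorem~\ref{thm:main} shows that no subsequential limit is Gaussian, and bounds the tails of such limits from below. It does not identify them. For the square, they are described by fixed-point equations in~\cite{pw06,gtw}.

\paragraph{Other cones.} We use pointedness to place many mutually incomparable points in a small region. This is impossible for a half-space of directions, and we do not know whether (a)--(c) remain equivalent in that case. Reflex cones are not covered either.

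\paragraph{Rates.} The exponent $\delta$ is not explicit. Its best value over all bodies and cones in a given dimension remains to be found.

\paragraph{Sources of the method.} Macbeath regions were brought into geometric probability by B\'ar\'any and Larman~\cite{bl}. The operator in Lemma~\ref{lem:macbeath} is dominated by the generalized Hilbert matrix of a convex set, which is studied by Bampouras and Perfekt~\cite{bp}. We include a short proof of that lemma and claim no priority for it. The new analytic step is the passage to arbitrary concave fields in Theorem~\ref{thm:hardy}. It uses a standard method of localizing operator norms (cf.~\cite{ctwy}), and an iteration in the spirit of the self-improvement of Hardy inequalities (cf.~\cite{kz}). The probabilistic inputs are inequalities of Trauthwein~\cite{trauthwein}, which extend those of~\cite{lps}, and of Schulte and Trapp~\cite{st}.

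\subsection{Outline of the paper}

Section~\ref{sec:hardy} proves the Hardy inequality, and involves no probability. Section~\ref{sec:regions} describes the geometry of search regions. Section~\ref{sec:gauss} gives the variance estimates and normal approximation, proving Theorem~\ref{thm:main}(i)--(ii) and Theorem~\ref{thm:roots}. Section~\ref{sec:boundary} proves the tail bound, the equivalence of (a)--(c), and the corollaries. We use freely John's theorem, the Brunn--Minkowski inequality, and the Rogers--Shephard inequality $|A-A|\le4^d|A|$ for convex $A$; see~\cite{schneider}.

\section{A Hardy inequality on convex bodies}\label{sec:hardy}

\subsection{Introduction}

In this section $d\ge1$ and $K\subset\R^d$ is any convex body. For an origin-symmetric convex body $E$, let $\|\cdot\|_E$ be the norm with unit ball $E$. For $z\in\inte K$ set $B_z:=(K-z)\cap(z-K)$, so that $z+B_z$ is the Macbeath region at $z$.

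\begin{definition}[Fields]
A family $(G_z)_{z\in\inte K}$ of compact convex sets containing $0$ is \emph{concave} if $tG_z+(1-t)G_y\subseteq G_{tz+(1-t)y}$ for all $z,y$ and all $t\in[0,1]$. A \emph{field} is a concave family $(E_z)$ of origin-symmetric convex bodies with $E_z\subseteq B_z$.
\end{definition}

In particular $(B_z)$ is a field. Given a field $(E_z)$ and $L\ge1$, define for $z,y\in\inte K$ the \emph{averaging kernel} and the \emph{depth}
\[
k_L(z,y):=\frac{\1{\|y-z\|_{E_z}\le L}}{|E_z|},\qquad \rho(z,y):=1+\|z-y\|_{B_y}.
\]
We identify a non-negative kernel $T$ with the operator $Tf(z)=\int_KT(z,y)f(y)\ud y$. We write $T^*$ for its transpose and $\|T\|_p$ for its norm on $L^p(K)$. The notation $k_L\rho^\beta$ stands for a pointwise product of kernels.

\begin{theorem}\label{thm:hardy}
There are $\beta>0$ and $C<\infty$, depending only on $d$ and $L$, such that $\|k_L\rho^\beta\|_2\le C$ for every convex body $K\subset\R^d$ and every field on $K$.
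\end{theorem}

\begin{corollary}\label{cor:hardy}
There are $q\in(2,3]$ and $C<\infty$, depending only on $d$ and $L$, such that $k_L\rho^{\beta/2}$ and its transpose have norm at most $C$ on $L^2(K)$ and on $L^q(K)$.
\end{corollary}

We first treat the field $(B_z)$. A general field is, near each point, either comparable with $(B_z)$, or almost invariant under translation in some direction. In the second case we can reduce the dimension. Both cases give a small norm for one long step towards the boundary, and we finish by iterating. In this section, $c$ and $C$ depend only on $d$ and $L$.

\subsection{Chains towards the boundary}

\begin{lemma}\label{lem:compare}
Let $(G_z)$ be a concave family and $z,y\in\inte K$.
\begin{enumerate}[(a)]
\item If $y=tz+(1-t)b$ with $b\in K$ and $0<t\le1$, then $G_y\supseteq tG_z$.
\item If $\|y-z\|_{B_z}\le s$, then $G_y\subseteq(1+s)G_z$. If also $s<1$, then $G_y\supseteq(1-s)G_z$.
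\end{enumerate}
\end{lemma}
\begin{proof}
For $b\in\inte K$, part (a) follows from concavity and $0\in G_b$. For $b\in\partial K$, move $b$ slightly towards $y$ and take a limit. For (b), the points $b_\pm:=z\pm(y-z)/s$ lie in $K$. Apply (a) to $z=(y+sb_-)/(1+s)$ and to $y=(1-s)z+sb_+$.
\end{proof}

In particular fields are continuous. Suppose that $k_L(z,y)>0$. Then Lemma~\ref{lem:compare} gives $E_y\subseteq(1+L)E_z$ and $E_z\subseteq\rho(z,y)E_y$. Thus $|E_z|\ge c|E_y|$ and $\|z-y\|_{E_y}\le L\rho(z,y)$. It follows that
\begin{equation}\label{eq:schur}
\int_Kk_L(z,y)\ud y\le L^d,\qquad\int_Kk_L(z,y)\rho(z,y)^{-d-1}\ud z\le C .
\end{equation}

\begin{lemma}[Chains]\label{lem:chain}
Suppose that $k_L(z,y)>0$ and $\rho:=\rho(z,y)>2$. There are points $p_t\in\inte K$, $0<t\le1$, with $p_1=z$ and $p_{1/\rho}=y$, such that the sets $W_t:=p_t+\frac12E_{p_t}$ have the following properties.
\begin{enumerate}[(a)]
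\item $\int_{W_t}|E_w|^{-1}\ud w\ge3^{-d}$.
\item $W_s\cap W_t=\emptyset$ if $s\ge4t$.
\item If $t\le s$, $w\in W_s$ and $w'\in W_t$, then $\|w-w'\|_{E_w}\le8L$ and $s/(3t)\le\rho(w,w')\le9Ls/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau:=1/(\rho-1)<1$. One of the points $y\pm\tau(z-y)$ lies on $\partial K$, and it must be $b:=y-\tau(z-y)$. Put $p_t:=b+t(z-b)$. Then $p_{1/\rho}=y$ and $\|z-b\|_{E_z}\le2L$. By Lemma~\ref{lem:compare}(b),
\begin{equation}\label{eq:halfcell}
\tfrac12E_{p_t}\subseteq E_w\subseteq\tfrac32E_{p_t}\quad\text{and}\quad\tfrac12B_{p_t}\subseteq B_w\subseteq\tfrac32B_{p_t},\quad\text{for }w\in W_t .
\end{equation}
This gives (a). Let $a$ be an affine function with $a\ge0$ on $K$, $a(b)=0$ and $a(z)=1$. It takes values in $[t/2,3t/2]$ on $W_t$, which gives (b). Since $a(w)-a(w')\le a(w')\|w-w'\|_{B_{w'}}$, we also get $\rho(w,w')\ge a(w)/a(w')\ge s/(3t)$.

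As $E_{p_s}\supseteq sE_z$, we have $\|p_s-p_t\|_{E_{p_s}}\le2L$, and hence $E_{p_t}\subseteq(1+2L)E_{p_s}$. Therefore
\[
\|w-w'\|_{E_{p_s}}\le\tfrac12+2L+\tfrac12(1+2L)\le4L .
\]
The two upper bounds in (c) follow, since $E_w\supseteq\frac12E_{p_s}$ and $B_{w'}\supseteq\frac12B_{p_t}\supseteq\frac t{2s}E_{p_s}$.
\end{proof}

\subsection{The Macbeath field}

Write $k_L^B$ for the averaging kernel of the field $(B_z)$.

\begin{lemma}\label{lem:macbeath}
We have $\|k^B_L\|_2\le C$, and $\|k^B_L\,\1{\rho\ge4^n}\|_2\le C/n$ for all integers $n\ge1$.
\end{lemma}
\begin{proof}
For $y\in K$ and $u\in\R^d$ let $\psi(y,u):=\max_{x\in K}\langle u,x\rangle-\langle u,y\rangle\ge0$. Let $f$ on $K$ and $g$ on $\R^d$ be bounded, with compact support. The function
\[
\Psi(\zeta):=\int_{\R^d}\int_Kf(y)g(u)\re^{-\zeta\psi(y,u)}\ud y\ud u
\]
is entire, and is bounded on $\{\operatorname{Re}\zeta\ge0\}$. On the imaginary axis, Plancherel's theorem gives $|\zeta^{d/2}\Psi(\zeta)|\le(2\pi)^{d/2}\|f\|_2\|g\|_2$. By the Phragm\'en--Lindel\"of principle, this also holds at $\zeta=1$. So the operator $T:L^2(K)\to L^2(\R^d)$ with kernel $\re^{-\psi}$ has norm at most $(2\pi)^{d/2}$.

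Let $o:=(z+y)/2$ and let $\Pi$ be the polar body of $K-o$. The kernel of $T^*T$ at $(z,y)$ is
\[
\int_{\R^d}\re^{-2\psi(o,u)}\ud u=2^{-d}d!\,|\Pi| .
\]
The polar of $B_o$ is the convex hull of $\Pi\cup(-\Pi)$, which lies in $\Pi-\Pi$. By the Rogers--Shephard inequality and John's theorem, $|\Pi|\ge c/|B_o|$. If $\|y-z\|_{B_z}\le L$, then $B_o\subseteq(1+L)B_z$. Hence $k^B_L\le C\,T^*T$ pointwise, which proves the first claim.

If $k_L^B(z,y)>0$ and $\rho(z,y)\ge4^n$, then the sets $W_{4^{-i}}$, $1\le i\le n$, of Lemma~\ref{lem:chain} are disjoint. Integrating over their union,
\[
\int_Kk^B_{8L}(z,w)k^B_{8L}(w,y)\ud w\ge n\,3^{-d}k^B_L(z,y).
\]
The second claim follows from the first, applied with $8L$ in place of $L$.
\end{proof}

\subsection{Reducing the dimension}

Let $\kappa(z)$ be the least $\kappa\ge1$ for which $B_z\subseteq\kappa E_z$.

\begin{lemma}\label{lem:reduce}
Suppose that $d=1$, or that Theorem~\ref{thm:hardy} holds in dimension $d-1$. For each $\eps>0$ there are $R_1>6$ and $\kappa_0\ge1$, depending only on $d$, $L$ and $\eps$, such that the kernel
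\[
P_1(z,w):=k_{8L}(z,w)\,\1{\kappa(z)\ge\kappa_0,\ R_1/3\le\rho(z,w)\le9LR_1}
\]
satisfies $\|P_1\|_2\le\eps$.
\end{lemma}
\begin{proof}
We show that for each $R_1>6$ one can choose $\kappa_0$ so that $\|P_1\|_2\le CR_1^{-c}$, with $C$ and $c$ independent of $R_1$.

\emph{Localization.} Let $\mathbb G$ be the group of affine maps of $\R^d$ whose linear part is lower triangular with positive diagonal. Let $\mu$ be a left Haar measure on $\mathbb G$. For $z\in\inte K$, let $g_z\in\mathbb G$ be the unique element mapping $\BB$ onto the John ellipsoid of $z+E_z$. It depends continuously on $z$. If $P_1(z,w)>0$, then
\[
w-z\in8LE_z,\qquad E_w\subseteq9LE_z,\qquad E_z\subseteq9LR_1E_w .
\]
So $g_z^{-1}g_w$ lies in a compact set $S\subset\mathbb G$ that depends only on $d$, $L$ and $R_1$. The group $\mathbb G$ is solvable, hence amenable. By F\o lner's condition~\cite[Ch.~4]{paterson}, there is a compact $\cF\subset\mathbb G$ with $\mu(\cF\cap s\cF)\ge\mu(\cF)/2>0$ for all $s\in S$. For $h\in\mathbb G$ put $U_h:=\{z:h\in g_z\cF\}$. Then, for $f_1,f_2\ge0$,
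\[
\langle f_1,P_1f_2\rangle\le\frac2{\mu(\cF)}\int_{\mathbb G}\langle f_1\mathbf 1_{U_h},P_1(f_2\mathbf 1_{U_h})\rangle\ud\mu(h).
\]
Since $\int\|f\mathbf 1_{U_h}\|_2^2\ud\mu(h)=\mu(\cF)\|f\|_2^2$, the Cauchy--Schwarz inequality gives
\[
\|P_1\|_2\le2\sup_h\|\mathbf 1_{U_h}P_1\mathbf 1_{U_h}\|_2 .
\]

\emph{An almost invariant direction.} Fix $U=U_h$. We may assume that it contains a point $z_0$ with $\kappa(z_0)\ge\kappa_0$. The norms in question are affine invariant, so we apply $g_{z_0}^{-1}$. Then $z_0=0$, $\BB\subseteq E_0$, and $g_z\in\cF\cF^{-1}$ for $z\in U$. Hence there is $\Lambda=\Lambda(d,L,R_1)\ge1$ with
\[
|z|\le\Lambda,\qquad\Lambda^{-1}\BB\subseteq E_z\subseteq\Lambda\BB,\qquad\text{for all }z\in U .
\]
Take $\kappa_0:=8\Lambda(1+\Lambda^2)$. There is a unit vector $v$ with $\kappa_0v\in B_0$. For $z\in U$ we have $\|z\|_{B_z}\le\Lambda^2$, so $B_0\subseteq(1+\Lambda^2)B_z$, and so $\|v\|_{B_z}\le1/(8\Lambda)$.

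Let $\pi$ be the orthogonal projection onto $v^\perp$, and write $z=\bar z+s_zv$ with $\bar z=\pi z$. For $z\in U$ we have $\|\bar z-z\|_{B_z}\le1/8$. Therefore $\bar z\in\inte K$ and
\begin{equation}\label{eq:shift}
\tfrac12E_z\subseteq E_{\bar z}\subseteq2E_z,\qquad\tfrac12B_z\subseteq B_{\bar z}\subseteq2B_z,\qquad\|v\|_{B_{\bar z}}\le\frac1{4\Lambda}.
\end{equation}

\emph{Projection.} On the $(d-1)$-dimensional body $K\cap v^\perp$, consider the field $\bar E_{\bar z}:=\pi(E_{\bar z})\cap B_{\bar z}$, with kernels $\bar k$ and depth $\bar\rho$. Let $z,w\in U$ with $P_1(z,w)>0$. By \eqref{eq:shift},
\[
w-z\in16LE_{\bar z},\qquad\pi(E_{\bar z})\subseteq2\bar E_{\bar z},\qquad
\|z-w\|_{B_w}\le2\|\bar z-\bar w\|_{B_{\bar w}}+1 .
\]
Thus $\bar w-\bar z\in32L\bar E_{\bar z}$ and $\bar\rho(\bar z,\bar w)\ge R_1/6$. For $d=1$ this is impossible, so the operator vanishes.

For $d\ge2$, let $\chi$ be the length of $E_{\bar z}\cap\R v$. This is the longest chord of $E_{\bar z}$ parallel to $v$, and $|E_{\bar z}|\ge\chi|\pi(E_{\bar z})|/d$. For fixed $\bar z$ and $\bar w$, the kernel $\mathbf 1_UP_1\mathbf 1_U$ is at most $2^d/|E_{\bar z}|$, and it vanishes unless $s_w-s_z$ lies in a fixed interval of length at most $16L\chi$. By Young's inequality in the direction $v$, and Minkowski's inequality,
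\[
\|\mathbf 1_UP_1\mathbf 1_U\|_2\le C\,\bigl\|\bar k_{32L}\,\1{\bar\rho\ge R_1/6}\bigr\|_2 .
\]
This is at most $CR_1^{-c}$, by Theorem~\ref{thm:hardy} in dimension $d-1$.
\end{proof}

\subsection{Proof of the Hardy inequality}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
We use induction on $d$. Take $R_1$, $\kappa_0$ and $P_1$ from Lemma~\ref{lem:reduce}, with $\eps:=3^{-d}/8$. Let
\[
P_2(z,w):=k_{8L}(z,w)\,\1{\kappa(z)\le9\kappa_0,\ \rho(z,w)\ge R_2/3}.
\]
Then $P_2\le(9\kappa_0)^dk^B_{8L}\1{\rho\ge R_2/3}$, so by Lemma~\ref{lem:macbeath} we can choose $R_2\ge R_1$ with $\|P_2\|_2\le\eps$. Put $P:=P_1+P_2$ and $P_0:=k_{8L}\1{\rho\le9LR_2}$. By \eqref{eq:schur} and Schur's test, $\|P_0\|_2\le C$.

We claim that if $k_L(z,y)>0$, then for some $n\ge0$,
\begin{equation}\label{eq:iterate}
\rho(z,y)\le R_2^{\,n+1}\quad\text{and}\quad(P^nP_0)(z,y)\ge3^{-dn}k_L(z,y),
\end{equation}
where $P^nP_0$ is a composition of operators. If $\rho:=\rho(z,y)\le R_2$, take $n=0$. Otherwise use Lemma~\ref{lem:chain}. Set $s_0:=1$, and let $s_{i+1}:=s_i/R_1$ if $\kappa(p_{s_i})\ge3\kappa_0$, and $s_{i+1}:=s_i/R_2$ if not. Let $n$ be the last index with $s_n\ge1/\rho$. Then $\rho<R_2/s_n\le R_2^{\,n+1}$.

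By \eqref{eq:halfcell}, $\kappa(w)/\kappa(p_s)\in[\frac13,3]$ for $w\in W_s$. So Lemma~\ref{lem:chain}(c) gives $P(w,w')\ge|E_w|^{-1}$ for $w\in W_{s_i}$ and $w'\in W_{s_{i+1}}$. It also gives $P_0(w,y)=|E_w|^{-1}$ for $w\in W_{s_n}$. Integrating over $W_{s_1}\times\dots\times W_{s_n}$ and using Lemma~\ref{lem:chain}(a), we obtain \eqref{eq:iterate}.

Define $\beta$ by $R_2^\beta=2$. By \eqref{eq:iterate}, $k_L\rho^\beta\le2\sum_{n\ge0}(2\cdot3^d)^nP^nP_0$ pointwise. Since $\|P\|_2\le3^{-d}/4$, this series has norm at most $4\|P_0\|_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardy}]
Let $T_s:=k_L\rho^s$. Choose $q\in(2,3]$ so close to $2$ that $\theta:=2/q$ satisfies $\theta\beta-(1-\theta)(d+1)\ge\beta/2$. For $f\ge0$, H\"older's inequality gives
\[
T_{\beta/2}f\le(T_\beta f^{q/2})^\theta\,(T_{-d-1}1)^{1-\theta},
\]
and the same holds for the transposes. The last factor is bounded, by \eqref{eq:schur}. Now apply Theorem~\ref{thm:hardy} to $f^{q/2}$.
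\end{proof}

\section{Search regions: scales, cores, and clusters}\label{sec:regions}

\subsection{Introduction}

We return to the MDSF. All our statements are invariant under scaling, so we replace $K$ by $\lambda^{1/d}K$, take intensity $1$, and drop $\lambda$ from the notation. By taking $\lambda$ large we may assume that $V(x_0)\ge2^d$ for some $x_0\in\inte K$. From now on, $c$ and $C$ may depend on $d$, $\alpha$, $\Gamma$ and the ratio of the inradius of $K$ to its diameter, and on the exponent $p$ where one appears.

Since $K$ is convex and $\Gamma$ is a convex cone, the family $(A(z,r)-z)_z$ is concave for each $r$. Moreover,
\begin{equation}\label{eq:basic}
\begin{aligned}
A(x,tr)-x&\subseteq t\,(A(x,r)-x)&&\text{for }t\ge1,\\
A(y,s)&\subseteq A(x,r+s)&&\text{for }y\in A(x,r).
\end{aligned}
\end{equation}
Hence, for each $r\in(0,\infty]$,
\[
E^r_z:=B_z\cap\bigl(A(z,r)-A(z,r)\bigr)
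\]
is a field. We fix $L:=24d^2$ and the corresponding $\beta$ and $q$ from Section~\ref{sec:hardy}. These depend only on $d$. As $\Gamma$ is pointed, we can also fix a linear functional $\xi$ of norm $1$, and $c_\Gamma>0$, with $\xi(v)\ge c_\Gamma|v|$ on $\Gamma$.

\subsection{The local scale}

\begin{lemma}\label{lem:growth}
\begin{enumerate}[(a)]
\item If $\ell(x)<r\le\nu(x)$, then $|A(x,r)|\ge c\,r/\ell(x)$.
\item If $\|y-z\|_{B_z}\le L$, then both $\ell(y)/\ell(z)$ and $\ell(z)/\ell(y)$ are at most $C\rho(z,y)^{d+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $s:=\ell(x)$, so that $|A(x,s)|=1$. Choose $p\in A(x,r)$ with $|p-x|=r$. For $u\in[x,p]$, the sets $\frac12(A(x,s)+u)$ lie in $A(x,r)$, and have volume $2^{-d}$ and diameter at most $s$. At least $r/(2s)$ of them have disjoint interiors.

For (b), let $t:=(1+L)\rho(z,y)$. By Lemma~\ref{lem:compare}, for every $r$, each of $A(y,r)-y$ and $A(z,r)-z$ lies in $t$ times the other. So $r:=\ell(y)/t$ satisfies $r\le\nu(z)$ and $|A(z,r)|\le t^d$. By (a), $r\le Ct^d\ell(z)$. The other bound is symmetric.
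\end{proof}

Let $X:=\{x:V(x)\ge2^{-d}\}$. The next result shows that we may neglect the complement of $X$.

\begin{lemma}\label{lem:ray}
For each $p\ge0$ we have $\int_{K\setminus X}\ell^p\le C\int_{X\cap\{V\le1\}}\ell^p$. Also $\ell^*\le2\sup_X\ell$.
\end{lemma}
\begin{proof}
For $b\in\partial K$ put $x_t:=b+t(x_0-b)$. By the Brunn--Minkowski inequality, $V(x_t)^{1/d}$ is concave in $t\in(0,1]$, so it is at least $2t$. Suppose that this segment meets $K\setminus X$. Then $\{t:V(x_t)\ge1\}=[t_1,1]$ with $0<t_1\le\frac12$. On $(0,t_1]$ we have $\ell(x_t)=\nu(x_t)$. By concavity, $x_t\in X\cap\{V\le1\}$ for $t\in[t_1/2,t_1]$. For $t<t_1/2$, Lemma~\ref{lem:compare}(a) gives $\nu(x_{t+t_1/2})\ge\nu(x_t)/2$. Both claims follow, the first by integrating in polar coordinates about $x_0$, where the radial density $(1-t)^{d-1}$ lies in $[2^{1-d},1]$.
\end{proof}

\subsection{Cores}

Let $A=A(x,r)$ with $r\le\nu(x)$. By John's theorem, there are a point $o$ and an origin-symmetric ellipsoid $\cE$ with $o+\cE\subseteq A\subseteq o+d\cE$. We call $O:=o+\frac12\cE$ the \emph{core} of $A$.

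\begin{definition}[Central pairs]
A pair $(z,r')$ is \emph{central} if $A(z,r')\subseteq z+LE^{r'}_z$ and, in the case $r'<\infty$, also $\nu(z)\ge r'/(8d)$.
\end{definition}

\begin{lemma}\label{lem:core}
Suppose that $r'\in[r,2r]$, or that $r=\nu(x)$ and $r'=\infty$. For every $z\in O$, the pair $(z,r')$ is central, and
\[
z+L^{-1}E^{r'}_z\subseteq\inte A,\qquad A\subseteq z+LE^{r'}_z .
\]
Moreover, $\int_O|E^{r'}_z|^{-1}\ud z\ge(12d)^{-d}$.
\end{lemma}
\begin{proof}
We have $B_z\supseteq\frac12\cE$ and $A-x\subseteq2d\cE$. So $z+\frac1{4d}(A-x)\subseteq A(z,r)$, and in particular $\nu(z)\ge r/(4d)$. By \eqref{eq:basic}, $A(z,r')\subseteq x+3(A-x)$. Hence
\[
\tfrac1{2d}\cE\subseteq E^{r'}_z\subseteq A(z,r')-A(z,r')\subseteq6d\cE ,
\]
and all the claims follow.
\end{proof}

\subsection{Clusters of incomparable points}

Call two points \emph{incomparable} if their difference lies outside $\Gamma\cup(-\Gamma)$. We keep the notation $A$, $o$, $\cE$, and write $\|\zeta\|_*:=\max_\cE\zeta$ for a linear functional $\zeta$. Since $\cE\subseteq r\BB$, and $A-x\subseteq2d\cE$ contains a vector in $\Gamma$ of length $r$,
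\begin{equation}\label{eq:xi}
c_\Gamma r/(2d)\le\|\xi\|_*\le r .
\end{equation}

\begin{lemma}\label{lem:spacelike}
There is a constant $c_0\in(0,1]$ such that, for every such $A$, some $e\in\cE$ satisfies $(e+c_0\cE)\cap(\Gamma\cup(-\Gamma))=\emptyset$.
\end{lemma}
\begin{proof}
Let $\xi_0:=\xi/\|\xi\|_*$, and let $\eps\le1/(10d)$ be a small constant. Suppose first that some functional $\zeta$, non-negative on $\Gamma$, has $\|\zeta\|_*=1$ and $\|\zeta-\xi_0\|_*>\eps$. In the Euclidean structure with unit ball $\cE$, let $e$ be the unit vector in the direction of $\xi_0-\zeta$. Then $\xi_0(e)>\eps/2$ and $\zeta(e)<-\eps/2$, so we may take $c_0=\eps/2$.

Suppose that there is no such $\zeta$. By duality,
\begin{equation}\label{eq:wide}
\Gamma\supseteq\{v:\xi_0(v)\ge\eps\|v\|_\cE\}.
\end{equation}
Choose $e_0\in\cE$ with $\xi_0(e_0)=1$. As $d\ge2$, there is $u$ with $\xi(u)=0$ and $\|u\|_\cE=1$. By \eqref{eq:wide}, $e_0+u/(2\eps)\in\Gamma$. Hence $c_\Gamma|e_0+u/(2\eps)|\le\xi(e_0)\le r$, which gives $|u|\le C\eps r$.

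Put $t:=c_\Gamma r/(4d)$. By convexity, $K\cap(o+t\BB)$ contains a Euclidean ball of radius $ct$. The $\|\cdot\|_\cE$-diameter of this ball is at least $2ct/|u|$, which exceeds $8d$ if $\eps$ is small enough. So there is $v$ with $o+v\in K$, $|v|\le t$ and $\|v\|_\cE=4d$.

By \eqref{eq:xi}, $|\xi_0(v)|\le\frac12$. Also $\xi_0(o-x)\ge1$, because $o-e_0\in A$. Thus $\xi_0(o+v-x)\ge\frac12$, while $\|o+v-x\|_\cE\le5d$. By \eqref{eq:wide} and \eqref{eq:basic},
\[
o+v\in A(x,2r)\subseteq x+2(A-x)\subseteq o+3d\cE .
\]
This contradicts $\|v\|_\cE=4d$.
\end{proof}

Now let $x\in X$ and $r=\ell(x)$, so that $2^{-d}\le|A|\le1$ and $|A(x,3r)|\le3^d$. Put $e_1:=o-x$. Then $e_1+\cE\subseteq\Gamma$ and $\|e_1\|_\cE\le d$. Define subsets of $A$ by
\[
Y:=x+\tfrac14e_1+\tfrac18\cE,\qquad Y':=x+\tfrac14e_1+\tfrac1{16}\cE .
\]
The sets $O$, $Y$ and $Y'$ all have volume at least $c$. For $0<\theta\le1/(16(d+1))$, $n\ge1$ and $y\in Y'$, define the \emph{cells}
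\[
S_i(y):=y-\theta e_1+\theta\Bigl(\frac i{2n}\,e+\frac{c_0}{4n}\,\cE\Bigr),\qquad1\le i\le n .
\]

\begin{lemma}[Clusters]\label{lem:cluster}
There is a constant $c_1>0$ such that the following hold.
\begin{enumerate}[(a)]
\item If $y\in Y\cup\{x\}$ and $p\in O$, then $p-y\in\Gamma$ and $c_1r\le|p-y|\le2r$.
\item The cells lie in $Y$ and have volume at least $c(\theta/n)^d$. Points of different cells are incomparable. If $x'\in S_i(y)$, then $y-x'\in\Gamma$ and $|y-x'|\le(d+1)\theta r$.
\item If $y\in Y$, then $\ell(y)\ge cr$. For each $y$, the set of $x\in X$ for which $y\in Y=Y(x)$ has volume at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $p-y+\frac18\cE\subseteq\Gamma$, because this set lies in $\frac34(e_1+\cE)$ if $y\in Y$, and in $e_1+\cE$ if $y=x$. So $|p-y|\ge\xi(p-y)\ge\|\xi\|_*/8$, and we use \eqref{eq:xi}.

In (b), $y-x'\in\theta(e_1+\cE)\subseteq(d+1)\theta\cE$. The difference of points of $S_i(y)$ and $S_j(y)$, with $i>j$, lies in $\theta\frac{i-j}{2n}(e+c_0\cE)$. Now use Lemma~\ref{lem:spacelike}.

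For (c), we have $y+\frac18\cE\subseteq K$, and so
\[
y+\tfrac1{16d}(A-x)\subseteq A(y,r)\subseteq A(x,2r).
\]
Thus $\nu(y)\ge r/(16d)$ and $|A(y,r)|\le2^d$, and Lemma~\ref{lem:growth}(a) gives $\ell(y)\ge cr$. By \eqref{eq:basic},
\[
y-x\in A-x\subseteq16d\,(A(y,r)-y)\subseteq C\,(A(y,\ell(y))-y).
\]
The last set depends only on $y$, and has volume at most $C$.
\end{proof}

\section{Variances and Gaussian limits}\label{sec:gauss}

\subsection{Introduction}

Let $F=F(\cP)$ be $\cL_\alpha$ or $\cR$, and let $\sigma^2:=\Var F$. Write $\Delta_yF:=F(\cP\cup\{y\})-F(\cP)$ and $\Delta^2_{y,y'}F:=\Delta_y\Delta_{y'}F$. Put
\[
I_1:=\int_K\Exp(\Delta_yF)^2\ud y,\qquad I_2:=\int_K\int_K\Exp(\Delta^2_{y,y'}F)^2\ud y\ud y' .
\]
Both are finite, since $F$ is at most a constant times the number of points. We use three known inequalities. The Poincar\'e inequality~\cite[Theorem~18.7]{lp} states that $\sigma^2\le I_1$. Theorem~1.1 of Schulte and Trapp~\cite{st} states that
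\begin{equation}\label{eq:st}
\text{if }I_2\le aI_1,\text{ then }\sigma^2\ge\frac{4}{(a+2)^2}\,I_1 .
\end{equation}
Finally, let $a_1(y)$ and $a_2(y,y')$ be the $L^q(\Prob)$-norms of $\Delta_yF$ and $\Delta^2_{y,y'}F$. Theorem~3.4 of Trauthwein~\cite{trauthwein}, with its two exponents taken to be $q/2$ and $q-1$, gives
\begin{equation}\label{eq:tr}
d_W(\widehat F,Z)\le\frac C{\sigma^2}\Bigl\|\int_K\bigl(a_1(y')+a_2(\cdot,y')\bigr)a_2(\cdot,y')\ud y'\Bigr\|_{q/2}+\frac2{\sigma^q}\|a_1\|_q^q .
\end{equation}
Here and below, $\|\cdot\|_p$ denotes the norm of a function in $L^p(K)$.

\subsection{Add-one cost estimates}

First let $F=\cL_\alpha$. Put $\cD^*(x):=\cD(x,\cP)$ if $x$ is not a root, and $\cD^*(x):=\nu(x)$ if it is. Let $A^*(x):=A(x,\cD^*(x))$. The interior of $A^*(x)$ contains no point of $\cP$. Whatever points are added to $\cP$, the weight of the edge from $x$ stays in $[0,\cD^*(x)^\alpha]$, and added points outside $A^*(x)$ do not affect it. Since also $x\in A^*(x)$, we obtain
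\begin{equation}\label{eq:diff}
|\Delta_yF|\le\sum_{j\in\Z}U_j(y,y),\qquad|\Delta^2_{y,y'}F|\le2\sum_{j\in\Z}U_j(y,y'),
\end{equation}
where
\[
U_j(y,y'):=\sum_{x\in\cP\cup\{y,y'\}}\cD^*(x)^\alpha\,\1{2^{j-1}<\cD^*(x)\le2^j,\ \ y,y'\in A^*(x)} .
\]
Write $E_{j,z}:=E^{2^j}_z$ and $Q_{j,z}:=z+LE_{j,z}$. Let $k^j$ be the averaging kernel of this field, with parameter $L$. For each non-zero term of $U_j$, we integrate over the core of $A^*(x)$. By Lemma~\ref{lem:core},
\begin{equation}\label{eq:cover}
U_j(y,y')\le C2^{j\alpha}\int_{(z,2^j)\text{ central}}\frac{\1{y,y'\in Q_{j,z}}}{|E_{j,z}|}\,\bigl(2+\#(\cP\cap Q_{j,z})\bigr)\,\1{\cP\cap(z+L^{-1}E_{j,z})=\emptyset}\ud z .
\end{equation}
The set $z+L^{-1}E_{j,z}$ lies in $K$. So, by the independence property of $\cP$, the product of the last two factors has $L^3(\Prob)$-norm at most $C\re^{-c|E_{j,z}|}$. By Minkowski's inequality,
\begin{equation}\label{eq:Uj}
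\|U_j(y,y')\|_{L^3(\Prob)}\le C\int_Kk^j(z,y)\,\1{y'\in Q_{j,z}}\,w_j(z)\ud z,
\end{equation}
where $w_j(z):=2^{j\alpha}\re^{-c|E_{j,z}|}\1{(z,2^j)\text{ is central}}$.

Let $J(z):=\lceil\log_2\ell(z)\rceil$ and $\omega:=\ell^\alpha$. We claim that
\begin{equation}\label{eq:w}
(1+|E_{j,z}|)\,w_j(z)\le C\,\omega(z)\,2^{-\alpha|j-J(z)|}.
\end{equation}
This is clear if $2^j\le8d\,\ell(z)$. Otherwise, if $(z,2^j)$ is central, Lemma~\ref{lem:growth}(a) gives
\[
L^d|E_{j,z}|\ge|A(z,2^j/(8d))|\ge c\,2^{j-J(z)},
\]
and the exponential factor in $w_j$ yields \eqref{eq:w}.

Now let $F=\cR$. An added point can affect only the status of a root $x$, and only if it lies in $A(x,\infty)$. So the same argument applies with the single field $E^\infty$, the sum running over roots, each with weight $1$. To share notation, in this case we take $\alpha:=1$, $E_{j,z}:=E^\infty_z$ for all $j$, and
\[
w_j(z):=\re^{-c|E^\infty_z|}\,\1{(z,\infty)\text{ is central},\ j=J(z)},\qquad
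\omega(z):=\frac{\1{(z,\infty)\text{ is central}}}{\max(1,|E^\infty_z|)} .
\]
Then \eqref{eq:w} holds again. In both cases, $a_1(y)\le CN(y)$ and $a_2(y,y')\le CN(y,y')$, where
\[
N(y,y'):=\sum_j\int_Kk^j(z,y)\,\1{y'\in Q_{j,z}}\,w_j(z)\ud z,\qquad N(y):=N(y,y).
\]
Note that $N(y,y')\le N(y')$. Put $\gamma:=\min(\alpha/2,\beta/(4d+4))$, and define
\[
N^+(y):=\sum_j2^{\gamma|j-J(y)|}\int_Kk^j(z,y)w_j(z)\ud z,\qquad\Theta(y):=\int_KN(y')N(y,y')\ud y' .
\]

\begin{proposition}\label{prop:N}
For $p\in\{2,q\}$ we have $\|N\|_p\le\|N^+\|_p\le C\|\omega\|_p$ and $\|\Theta\|_{p/2}\le C\|\omega\|_p^2$.
\end{proposition}
\begin{proof}
For $i\in\Z$ consider the kernels
\[
H_i(z,y):=k^{J(z)+i}(z,y),\qquad H_i^+(z,y):=2^{\gamma|J(y)-J(z)|}H_i(z,y).
\]
By Lemma~\ref{lem:growth}(b), $2^{2\gamma|J(y)-J(z)|}\le C\rho(z,y)^{\beta/2}$ on their support. So the part of $H_i^+$ on which $J(y)-J(z)=l$ is at most
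\[
C2^{-\gamma|l|}\sum_{j\in\Z}\1{J(z)=j}\,k^{j+i}(z,y)\rho(z,y)^{\beta/2}\,\1{J(y)=j+l}.
\]
The terms of this sum have disjoint sets of rows and disjoint sets of columns. By Corollary~\ref{cor:hardy}, the sum and its transpose have norm at most $C$ on $L^p(K)$. Summing over $l$, the same is true of $H_i^+$ and its transpose, uniformly in $i$. By \eqref{eq:schur}, $\|H_i^*\|_1\le L^d$, and so $\|H_i^*\|_{p/2}\le C$ by interpolation.

By \eqref{eq:w},
\[
N^+\le C\sum_i2^{-\alpha|i|/2}(H_i^+)^*\omega,\qquad
\Theta\le C\sum_i2^{-\alpha|i|}H_i^*(\omega\cdot H_iN).
\]
The first inequality gives the bound on $N^+$. The second gives the bound on $\Theta$, because $\|\omega\cdot H_iN\|_{p/2}\le\|\omega\|_p\|H_iN\|_p\le C\|\omega\|_p^2$.
\end{proof}

Since $N(y,y')^2\le N(y')N(y,y')$, we obtain $I_1\le C\|\omega\|_2^2$ and $I_2\le C\|\Theta\|_1\le C\|\omega\|_2^2$. By \eqref{eq:st} and the Poincar\'e inequality,
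\begin{equation}\label{eq:var}
\text{if }I_1\ge c\|\omega\|_2^2,\text{ then }\sigma^2\asymp\|\omega\|_2^2 .
\end{equation}
Similarly, \eqref{eq:tr} gives $d_W(\widehat F,Z)\le C(t^2+t^q)$ with $t:=\|\omega\|_q/\sigma$. We always have $d_W(\widehat F,Z)\le2$, and $\|\omega\|_q^q\le\|\omega\|_\infty^{q-2}\|\omega\|_2^2$. So, with $\delta:=1-2/q$,
\begin{equation}\label{eq:dW}
\text{if }\sigma^2\asymp\|\omega\|_2^2,\text{ then }d_W(\widehat F,Z)\le C\bigl(\|\omega\|_\infty^2/\|\omega\|_2^2\bigr)^\delta .
\end{equation}

\subsection{Proof of variance asymptotics and normal approximation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
We first show that, for each $p>0$,
\begin{equation}\label{eq:mean}
\Exp\cL_p=\int_K\Exp[\cD(x,\cP)^p]\ud x\asymp\int_K\ell^p .
\end{equation}
The equality is the Mecke formula. By Lemma~\ref{lem:growth}(a), $\Prob(\cD(x,\cP)>r)\le\re^{-cr/\ell(x)}$ for $r>\ell(x)$, which gives the upper bound. For $x\in X$, with probability at least $c$, the set $\cP\cap A(x,\ell(x))$ is a single point lying in the core $O$. Then $\cD(x,\cP)\ge c_1\ell(x)$, by Lemma~\ref{lem:cluster}(a). Together with Lemma~\ref{lem:ray}, this gives the lower bound.

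Next we bound $I_1$ from below. Take $x\in X$, $r=\ell(x)$, $n=2$ and $y\in Y'$. With probability at least $c\theta^{2d}$, the set $\cP\cap A(x,3r)$ consists of exactly three points $x_1\in S_1(y)$, $x_2\in S_2(y)$ and $p\in O$. On this event, both $x_i$ are joined to $p$, because they are incomparable and $A(x_i,2r)\subseteq A(x,3r)$.

Now add $y$. The new edge from $y$ has length at most $|p-y|$, and the edge from $x_i$ now has length at most $|y-x_i|$. No other weight increases, since any point with $y$ in its cone also has $p$ in its cone, and so is not a root. Thus
\[
\Delta_y\cL_\alpha\le|p-y|^\alpha-\sum_{i=1}^2\bigl(|p-x_i|^\alpha-|y-x_i|^\alpha\bigr).
\]
By Lemma~\ref{lem:cluster}, $|y-x_i|\le(d+1)\theta|p-y|/c_1$. Fix $\theta$ so small that the right-hand side above is at most $-\frac12|p-y|^\alpha$. Then $\Exp(\Delta_y\cL_\alpha)^2\ge c\,\ell(x)^{2\alpha}$ for all $y\in Y'(x)$. By Lemmas~\ref{lem:cluster}(c) and~\ref{lem:ray},
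\[
I_1\ge c\int_X\int_{Y'(x)}\Exp(\Delta_y\cL_\alpha)^2\ud y\ud x\ge c\int_X\ell^{2\alpha}\ge c\|\omega\|_2^2 .
\]
Part (i) now follows from \eqref{eq:var} and \eqref{eq:mean}. Part (ii) follows from \eqref{eq:dW}, since $\|\omega\|_\infty\le(\ell^*)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $W:=\{V\le1\}$. Then $\Exp\cR=\int_K\re^{-V}\ge|W|/\re$. Integrating over the core of $A(x,\infty)$ for each root $x$, as in \eqref{eq:cover}, gives
\[
\Exp\cR\le C\int_{(z,\infty)\text{ central}}\re^{-c|E^\infty_z|}\ud z\le C\|\omega\|_2^2 .
\]
For any $z$, choose $t$ so that $\{y\in A(z,\infty):\xi(y)\ge t\}$ has volume $\min(1,V(z))$. This set contains $A(y,\infty)$ for each of its points $y$, so it lies in $W$. Also $V(z)\ge4^{-d}|E^\infty_z|$. Hence $\omega\le C\,k\mathbf 1_W$, where $k$ is the averaging kernel of $E^\infty$. Theorem~\ref{thm:hardy} gives $\|\omega\|_2^2\le C|W|$. Therefore $\Exp\cR\asymp|W|\asymp\|\omega\|_2^2$.

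Take $x\in X\cap W$, $n=2$ and $y\in Y'$, with $\theta$ fixed. With probability at least $c$, the set $\cP\cap A(x,\infty)$ consists of one point in each of $S_1(y)$ and $S_2(y)$. Both points are roots, and both cease to be roots when $y$ is added, so $\Delta_y\cR\le-1$. As before, $I_1\ge c|X\cap W|\ge c|W|$. The variance estimate and the bound on $d_W$ now follow from \eqref{eq:var} and \eqref{eq:dW}, since $\omega\le1$.

Finally, if $\Exp\cR$ is bounded along a subsequence, then $\cR$ has an atom of mass bounded away from zero along that subsequence, so $\widehat\cR$ cannot converge to $Z$.
\end{proof}

\section{Boundary effects and non-Gaussian limits}\label{sec:boundary}

\subsection{Introduction}

In this section $F=\cL_\alpha$. If $m_\alpha$ is bounded, then one edge can have weight of order $\sigma$. A cluster of $n$ incomparable points can then produce $n$ such edges, at a cost in probability of only $\re^{-Cn\log n}$. We must check that the cluster does not shorten the other edges by a comparable amount. For this we use the additional decay recorded in $N^+$.

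\subsection{The upper tail}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Constants in this proof may also depend on $b$, but not on $n$. By Lemma~\ref{lem:ray}, there is $x\in X$ with $r:=\ell(x)\ge\ell^*/3$. By part (i) and $m_\alpha\le b$, we have $r^\alpha\ge c\sigma$. We use the notation of Lemma~\ref{lem:cluster}, with $\theta$ fixed. Let $\mathcal A$ be the event that $\cP\cap A(x,3r)$ is a single point lying in $O$. Then $\Prob(\mathcal A)\ge c_2$, for a constant $c_2>0$.

Let $M\ge1$, and let $T$ be the total weight of the edges longer than $2^{-M}r$. Put
\[
T_M(y):=\sum_{x'\in\cP}\cD(x',\cP)^\alpha\,\1{\cD(x',\cP)\le2^{-M}r,\ y\in A^*(x')}.
\]
On $\mathcal A$, if we add points $x_i\in S_i(y)$, $1\le i\le n$, then each is joined to the point in $O$. The weight of the edge from $x'\in\cP$ can decrease only if $A^*(x')$ contains some $x_i$. Hence, on $\mathcal A$,
\begin{equation}\label{eq:gain}
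F(\cP\cup\{x_1,\dots,x_n\})\ge F(\cP)+n(c_1r)^\alpha-T-\sum_{i=1}^nT_M(x_i).
\end{equation}

For $y\in Y$, Lemma~\ref{lem:cluster}(c) shows that $T_M(y)$ is at most the sum of $U_j(y,y)$ over $j\le J(y)-M+C$. So $\Exp T_M(y)\le C2^{-\gamma M}N^+(y)$, by \eqref{eq:Uj}. As $|Y|\le1$, Proposition~\ref{prop:N} and part (i) give
\[
\int_Y\Exp T_M(y)\ud y\le C2^{-\gamma M}\sigma .
\]
Let $X_1,\dots,X_n$ be independent of each other and of $\cP$, with $X_i$ uniform on $S_i(y)$. The cells move with $y$ by translation and stay inside $Y$. Averaging over $y\in Y'$, we find a choice of $y$ for which
\[
\Exp\sum_{i=1}^nT_M(X_i)\le Cn2^{-\gamma M}\sigma .
\]
By Markov's inequality we can now fix $M$, independently of $n$, so that $\sum_iT_M(X_i)\le\frac n2(c_1r)^\alpha$ with probability at least $1-c_2/4$.

With $M$ fixed, part (i) gives $\Exp T\le(2^{-M}r)^{-\alpha}\,\Exp\cL_{2\alpha}\le C\sigma$. By the Markov and Chebyshev inequalities, $F(\cP)-T\ge\Exp F-C\sigma$ with probability at least $1-c_2/4$. Thus \eqref{eq:gain} shows that, with $u_n:=\Exp F+(cn-C)\sigma$,
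\[
\Prob\bigl(\mathcal A\cap\{F(\cP\cup\{X_1,\dots,X_n\})\ge u_n\}\bigr)\ge c_2/2 .
\]
At most one tuple $(x_1,\dots,x_n)$ of points of $\cP$, with $x_i\in S_i(y)$, can be removed to leave a configuration in $\mathcal A$. So the multivariate Mecke formula gives
\[
\Prob(F\ge u_n)\ge\frac{c_2}2\prod_{i=1}^n|S_i(y)|\ge(cn^{-d})^n .
\]
Take $n$ to be the least positive integer with $u_n\ge\Exp F+t\sigma$. Then $n\le Ct$, and (iii) follows.
\end{proof}

\subsection{Proof of the criterion and its corollaries}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:main}]
By (ii), (c) implies (a). If (c) fails, then along a subsequence the bound in (iii) holds with a fixed $b$. For large $t$ this lower bound exceeds $\Prob(Z\ge t)$, so (a) fails.

By (i), $m_\alpha\asymp\sigma^2/(\ell^*)^{2\alpha}$. If (c) holds, then \eqref{eq:mean} gives
\[
\Exp\cM^{3\alpha}\le\Exp\cL_{3\alpha}\le C(\ell^*)^\alpha\sigma^2=o(\sigma^3),
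\]
and (b) follows. Conversely, take $x\in X$ with $r=\ell(x)\ge\ell^*/3$. With probability at least $c$, the set $\cP\cap A(x,3r)$ consists of one point of $Y$ and one point of $O$. By Lemma~\ref{lem:cluster}(a), $\cM\ge c_1\ell^*/3$ on this event. So (b) implies that $(\ell^*)^\alpha/\sigma\to0$, which is (c).
\end{proof}

For the corollaries we return to a fixed body $K$ and intensity $\lambda$.

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
The quantity $m_{\alpha,\lambda}$ is non-increasing in $\alpha$. So the exponents for which (c) holds as $\lambda\to\infty$ form an interval with left endpoint $0$. On a fixed closed ball in $\inte K$ we have $\ell_\lambda\asymp\lambda^{-1/d}$, while $\ell^*_\lambda\le\diam K$. Hence $m_{\alpha,\lambda}\ge c\lambda^{1-2\alpha/d}$, which diverges if $\alpha<d/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The set of $x\in K$ with $x_1\ge\frac12$ and $\lambda x_2\cdots x_d\le1$ has volume of order $\lambda^{-1}(\log\lambda)^{d-2}$, and on it $\ell_\lambda=\nu\ge\frac12$. So $\ell^*_\lambda\asymp1$ and $m_{\alpha,\lambda}\ge c(\log\lambda)^{d-2}$. We saw above that also $m_{\alpha,\lambda}\ge c\lambda^{1-2\alpha/d}$. By Theorem~\ref{thm:main}(i), it remains to bound $\Exp\cL_{p,\lambda}$ from above, where $p=2\alpha$.

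Let $n(s)$ be the expected number of edges longer than $s\sqrt d$, so that $\Exp\cL_{p,\lambda}=C\int_0^1s^{p-1}n(s)\ud s$. If $x$ has such an edge, then $k\ge1$ of its coordinates exceed $s$, and the box $\prod_i[x_i-\min(x_i,s),x_i]$ contains no other point. For $\lambda s^d\ge1$ this gives
\begin{align*}
n(s)&\le\lambda\re^{-\lambda s^d}+C\sum_{k=1}^{d-1}\lambda s^{d-k}\int_{[0,1]^{d-k}}\re^{-\lambda s^dt_1\cdots t_{d-k}}\ud t\\
&\le\lambda\re^{-\lambda s^d}+C\sum_{k=1}^{d-1}s^{-k}\log^{d-k-1}(2\lambda s^d).
\end{align*}
For $\lambda s^d<1$ we use $n(s)\le\lambda$. This range, and the first term above, contribute $O(\lambda^{1-p/d})$ to the integral. The $k$th term of the sum contributes $O((\log\lambda)^{d-2})$ if $p>k$. If $p\le k$, it contributes $O(\lambda^{(k-p)/d}(\log\lambda)^d)$, which is $O(\lambda^{1-p/d})$ because $k\le d-1$. This proves the variance estimate, and the remaining claims follow from criterion (c).
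\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ab} F.~Avram and D.~Bertsimas. On central limit theorems in geometrical probability. \emph{Ann. Appl. Probab.} 3 (1993), 1033--1046.
\bibitem{bdht} Z.-D.~Bai, L.~Devroye, H.-K.~Hwang and T.-H.~Tsai. Maxima in hypercubes. \emph{Random Structures Algorithms} 27 (2005), 290--309.
\bibitem{bhlt} Z.-D.~Bai, H.-K.~Hwang, W.-Q.~Liang and T.-H.~Tsai. Limit theorems for the number of maxima in random samples from planar regions. \emph{Electron. J. Probab.} 6 (2001), paper 3.
\bibitem{blp} Z.-D.~Bai, S.~Lee and M.~D.~Penrose. Rooted edges of a minimal directed spanning tree on random points. \emph{Adv. Appl. Probab.} 38 (2006), 1--30.
\bibitem{bp} K.~Bampouras and K.-M.~Perfekt. Boundary-weighted Fourier inequalities for convex domains. arXiv:2608.19806.
\bibitem{bl} I.~B\'ar\'any and D.~G.~Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988), 274--291.
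\bibitem{bx} A.~D.~Barbour and A.~Xia. The number of two-dimensional maxima. \emph{Adv. Appl. Probab.} 33 (2001), 727--750.
\bibitem{br} A.~G.~Bhatt and R.~Roy. On a random directed spanning tree. \emph{Adv. Appl. Probab.} 36 (2004), 19--42.
\bibitem{bhatta} C.~Bhattacharjee. Gaussian approximation for rooted edges in a random minimal directed spanning tree. arXiv:2105.00320.
\bibitem{bm} C.~Bhattacharjee and I.~Molchanov. Gaussian approximation for sums of region-stabilizing scores. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{ctwy} X.~Chen, R.~Tessera, X.~Wang and G.~Yu. Metric sparsification and operator norm localization. \emph{Adv. Math.} 218 (2008), 1496--1511.
\bibitem{gtw} N.~Georgiou, Q.~M.~Tawhari and A.~Wade. Gaussian and non-Gaussian limits for the total edge-length of random directional nearest-neighbour graphs. arXiv:2610.40140.
\bibitem{kz} P.~Koskela and X.~Zhong. Hardy's inequality and the boundary size. \emph{Proc. Amer. Math. Soc.} 131 (2003), 1151--1158.
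\bibitem{lsy} R.~Lachi\`eze-Rey, M.~Schulte and J.~E.~Yukich. Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} 29 (2019), 931--993.
\bibitem{lps} G.~Last, G.~Peccati and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723.
\bibitem{lp} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{paterson} A.~L.~T.~Paterson. \emph{Amenability}. American Mathematical Society, 1988.
\bibitem{penrose} M.~D.~Penrose. Gaussian limits for random geometric measures. \emph{Electron. J. Probab.} 12 (2007), 989--1035.
\bibitem{pw06} M.~D.~Penrose and A.~R.~Wade. On the total length of the random minimal directed spanning tree. \emph{Adv. Appl. Probab.} 38 (2006), 336--372.
\bibitem{pw10} M.~D.~Penrose and A.~R.~Wade. Limit theorems for random spatial drainage networks. \emph{Adv. Appl. Probab.} 42 (2010), 659--688.
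\bibitem{schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.
\bibitem{st} M.~Schulte and V.~Trapp. Lower bounds for variances of Poisson functionals. arXiv:2212.11896.
\bibitem{trauthwein} T.~Trauthwein. Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.
\end{thebibliography}

\end{document}
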